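\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}

\title{Local Limits of Small World Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small-world networks combine a ring or a grid with random shortcuts. Alimohammadi, I\c{s}\i k and Saberi determined the local limits of the Watts--Strogatz model and of the Kleinberg model, whose limit takes three forms according to the exponent $\ell$. We give a short, self-contained proof of all four theorems, marks included. The Watts--Strogatz model and the Kleinberg model with $\ell\le2$ follow from one product formula and one application of Fatou's lemma, which identifies the limit and proves concentration at the same time. For $\ell>2$, we cut the finite graph out of its limit and use the law of large numbers.
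\end{abstract}

\maketitle

\section{Introduction}

The models of Watts and Strogatz \cite{WS} and of Kleinberg \cite{Kl} explain how a network can be highly clustered and still have short paths. The first rewires a random fraction of the edges of a ring. The second adds $q$ shortcuts to each node of a grid, choosing their endpoints with probability proportional to the distance to the power $-\ell$.

Alimohammadi, I\c{s}\i k and Saberi \cite{AIS} found what these graphs look like from a typical node. For the Watts--Strogatz model, and for the Kleinberg model with $\ell\le2$, the limit consists of infinite lattices joined by shortcuts in the pattern of a tree. For $\ell>2$ it is a single lattice with random extra edges. Their proof treats the four cases separately, each with a first-moment and a second-moment argument. Depending on the case, it also bounds the size of neighborhoods, rules out short cycles, keeps the exploration away from the boundary, couples discrete and continuous marks, or counts paths.

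\subsection*{Our contributions.}
We prove the same four theorems (Theorems~\ref{thm:ws}--\ref{thm:crit}) for all values of the parameters. Three observations shorten the proof.

First, a shortcut from $u$ lands at $u+Z_n$, where $Z_n$ is a random displacement conditioned on not leaving the grid. When $Z_n$ is spread out, only the limit law of $Z_n/n$ matters. The Watts--Strogatz model and the regimes $\ell<2$ and $\ell=2$ are therefore instances of one statement (Theorem~\ref{thm:general}). The critical case is the one in which $Z_n/n$ tends to $0$.

Second, a lower bound suffices. We compute the probability that the graph around two random roots follows a given finite pattern of the limit. The limiting probabilities of these patterns add up to one, so we never have to estimate the probability of anything else. Having two roots gives concentration with no further work.

Third, for $\ell>2$ the finite graph can be obtained from its limit by changing $o(n^2)$ edges in expectation.

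We recall local convergence and state the results in Sections~\ref{sec:lc} and~\ref{sec:main}. The proofs are in Sections~\ref{sec:prelim}--\ref{sec:super}. They use no result of \cite{AIS}.

\section{Local Convergence}\label{sec:lc}

We use local convergence in the sense of \cite{AS,BS}; see also \cite[Chapter 2]{vdH}. Graphs are locally finite, and loops and parallel edges are kept. Nodes may carry \emph{marks} in $Q=[0,1]^d$. Edges may carry discrete \emph{labels}, which can depend on the end from which the edge is seen. We write $|\cdot|$ for the $L_1$ norm. The ball $B_r(G,o)$ is the rooted subgraph induced by the nodes within graph distance $r$ of $o$, where distances ignore the directions of edges.

\begin{definition}[Local convergence in probability]\label{def:lc}
Random finite graphs $G_n$ converge locally in probability to a random rooted graph $(G,o)$ if
\begin{equation}\label{eq:lc}
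\frac1{|V(G_n)|}\sum_{v\in V(G_n)}f(B_r(G_n,v))\ \xrightarrow{\ \PP\ }\ \E f(B_r(G,o))
\end{equation}
for every $r\ge1$ and every $f$ of the following form. Given a finite rooted marked graph $H_*$ and $\epsilon>0$, $f(B)$ is the indicator that some isomorphism from $B$ to $H_*$ preserves the root and the labels and changes every mark by less than $\epsilon$.
\end{definition}

It is convenient to allow more functions. A \emph{test function} is a measurable, isomorphism-invariant function $f$ of finite rooted marked graphs, with values in $[0,1]$, for which there is a Lebesgue-null set $N\subset\R^d$ with this property: on each fixed labeled graph, $f$ is continuous in the marks wherever no mark lies in $N$. The indicators above are test functions, with $N$ the union of the spheres of radius $\epsilon$ around the marks of $H_*$. They remain so if we drop the condition on labels. Any $f$ with values in $[0,1]$ that ignores the marks is also a test function.

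\section{Main Results}\label{sec:main}

We describe each model and then its limit. The limit objects, their names and Theorems~\ref{thm:ws}--\ref{thm:crit} are due to \cite{AIS}. In the recursive constructions, all choices are independent.

\subsection{Watts--Strogatz (WS) Model}
Place nodes $0,\dots,n-1$ on a cycle, and let $u$ own the $k$ \emph{ring edges} $\{u,u+i\}$, $1\le i\le k$, taken modulo $n$. Independently, with probability $\phi$, replace each ring edge by a \emph{shortcut} from its owner to a uniform node. The result is $WS(n,\phi,k)$. The label of an edge records whether it is a ring edge or a shortcut, its index $i$, and whether it is seen from its owner. These give the $4k$ edge marks of \cite{AIS}.

The \emph{Full $k$-Fuzz} $WS(\phi,k)$ starts from the same ring edges on $\Z$, rooted at $0$. Each of them is replaced, with probability $\phi$, by a shortcut from its owner to the root of a new Full $k$-Fuzz. Every node also receives $\Poi(\phi k)$ shortcuts from the roots of new \emph{Reduced} $k$-Fuzzes. A Reduced $k$-Fuzz is built in the same way, except that one of the $k$ ring edges owned by its root, chosen uniformly, has already been turned into that shortcut.

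\begin{theorem}[Local limit of the WS model]\label{thm:ws}
For all $k\ge1$ and $\phi\in[0,1]$, the graphs $WS(n,\phi,k)$, with their edge labels, converge locally in probability to $WS(\phi,k)$.
\end{theorem}

\subsection{Kleinberg Model}
Let $V_n=\{0,\dots,n-1\}^d$, with $d=2$ for this model. The \emph{$k$-lattice} on a subset of $\Z^d$ joins $u$ and $v$ when $0<|u-v|\le k$. The graph $K(n,q,k,\ell)$ is the $k$-lattice on $V_n$ together with $q$ independent shortcuts from each node $u$. Each of these lands at $v\ne u$ with probability proportional to $|u-v|^{-\ell}$. Throughout, $q\ge1$ and $k\ge0$ are integers.

\subsection{Subcritical regime ($\ell<2$)}
Give node $u$ the mark $u/n$. For $x,y\in Q$, put
\[
p_{\mathrm{out},x}(y)=\frac{|x-y|^{-\ell}}{\int_Q|x-w|^{-\ell}\,dw},
\qquad
\Lambda_x=q\int_Q p_{\mathrm{out},y}(x)\,dy .
\]
A \emph{$(q,k)$-patch} with mark $x$ is the $k$-lattice on $\Z^2$, rooted at $0$, with all nodes marked $x$. Each node sends $q$ shortcuts to the roots of new patches, whose marks have density $p_{\mathrm{out},x}$. Each node also receives $\Poi(\Lambda_x)$ shortcuts from the roots of new \emph{reduced} patches, whose marks have density $y\mapsto q\,p_{\mathrm{out},y}(x)/\Lambda_x$. The root of a reduced patch sends only $q-1$ further shortcuts. Starting from a patch with a uniform mark gives $K_<(q,k,\ell)$.

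\begin{theorem}[Local limit of the Kleinberg model, $\ell<2$]\label{thm:sub}
For every real $\ell<2$, the marked graphs $K(n,q,k,\ell)$ converge locally in probability to $K_<(q,k,\ell)$.
\end{theorem}

\subsection{Supercritical regime ($\ell>2$)}
For distinct $u,v\in\Z^2$, let $\kappa(u,v)=|u-v|^{-\ell}/(4\zeta(\ell-1))$, and let $\kappa(u,u)=0$. The graph $K_>(q,k,\ell)$ is the $k$-lattice on $\Z^2$, rooted at $0$, together with $q$ independent shortcuts from each $u$, whose endpoints have law $\kappa(u,\cdot)$.

\begin{theorem}[Local limit of the Kleinberg model, $\ell>2$]\label{thm:super}
For every $\ell>2$, the graphs $K(n,q,k,\ell)$ converge locally in probability to $K_>(q,k,\ell)$.
\end{theorem}

\subsection{Critical threshold ($\ell=2$)}
The graph $K_=(q,k)$ is built like $K_<(q,k,\ell)$, but without marks and with $\Poi(q)$ in place of $\Poi(\Lambda_x)$.

\begin{theorem}[Local limit of the Kleinberg model, $\ell=2$]\label{thm:crit}
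The graphs $K(n,q,k,2)$ converge locally in probability to $K_=(q,k)$.
\end{theorem}

\subsection{A Common Model for the Tree-Like Cases}\label{sec:common}
Fix $d,q\ge1$, $k\ge0$ and $\phi\in[0,1]$. Let $Z_n$ be random vectors in $\Z^d$, with laws $\nu_n$, such that:
\begin{itemize}
\item[(A1)] $\nu_n$ is unchanged by reversing the sign of any one coordinate;
\item[(A2)] $\max_z\nu_n(z)\to0$;
\item[(A3)] $Z_n/n$ converges in distribution to a vector $Z$, which either is identically $0$ or has a density that is positive almost everywhere on $[-1,1]^d$.
\end{itemize}
For $u,v\in V_n$ and $x\in Q$, define
\begin{align*}
a_n(u)&=\PP(u+Z_n\in V_n), & a(x)&=\PP(x+Z\in Q),\\
p_n(u,v)&=\frac{\nu_n(v-u)}{a_n(u)}, & \Lambda(x)&=\phi q\,\E\,\frac{\one\{x+Z\in Q\}}{a(x+Z)}.
\end{align*}
By Lemma~\ref{lem:norm} below, the denominators are bounded away from $0$ for large $n$.

\subsubsection*{The finite graph}
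Start from the $k$-lattice on $V_n$, which may or may not be wrapped into a torus, and give $u$ the mark $u/n$. Every node has $q$ numbered \emph{slots}. Independently, each slot of $u$ is \emph{idle} with probability $1-\phi$, and holds a shortcut with tail $u$ and head $v$ with probability $\phi\,p_n(u,v)$. Call this graph $G_n$. A lattice edge is labeled by its displacement, and a shortcut by its direction and slot number.

\subsubsection*{The limit}
A \emph{patch} is a copy of the $k$-lattice on $\Z^d$ whose nodes share one mark and have $q$ slots each. Its node $0$ is its \emph{origin}. Start with a patch whose mark is uniform on $Q$, and let $o$ be its origin. Every node $w$ of a patch with mark $x$ creates new patches as follows.
\begin{enumerate}
\item Each slot of $w$ that is not already in use is idle with probability $1-\phi$. Otherwise it holds a shortcut to the origin of a new patch, whose mark has law $\PP(x+Z\in dy)/a(x)$ on $Q$.
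\item The node $w$ receives an ordered \emph{list} of $\Poi(\Lambda(x))$ shortcuts. Each comes from the origin of a new patch and uses a uniformly chosen slot of that origin. The new mark has law proportional to $\PP(x+Z\in dy)/a(y)$ on $Q$.
\end{enumerate}
Call the resulting rooted graph $(T,o)$, and label its edges as in $G_n$.

\begin{theorem}[Local limit of the common model]\label{thm:general}
Assume \textup{(A1)--(A3)}. For every $r\ge1$ and every test function $f$,
\[
\frac1{n^d}\sum_{v\in V_n}f(B_r(G_n,v))\ \longrightarrow\ \E f(B_r(T,o))\qquad\text{in }L^2 .
\]
\end{theorem}

\section{Applications}

The applications in \cite{AIS} use the four limit theorems as inputs, and we do not revisit them. Two further statements from that paper are immediate from Theorem~\ref{thm:general} and the identification in Section~\ref{sec:cases}.

\begin{corollary}[Mark collapse and the tree of shortcuts]
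With the marks $u/n$ retained, $K(n,q,k,2)$ converges locally in probability to $K_=(q,k)$ with one uniform mark shared by all nodes. For $\ell\le2$, the graph formed by the shortcuts alone converges locally in probability to a multitype branching process.
\end{corollary}

The first statement is the case $Z=0$, and the second is the case $k=0$.

\section{Other Related Work}

To our knowledge, \cite{AIS} contains the only earlier proof of Theorems~\ref{thm:ws}--\ref{thm:crit}. We keep its devices of ordering the edges and of writing limiting probabilities as integrals over the marks of patches. For $\ell>2$, that paper adapts the path counting of van der Hofstad, van der Hoorn and Maitra \cite{HHM}, which we do not need. Branching approximations to small worlds go back to Barbour and Reinert \cite{BR}. Trees of copies of a base graph also appear as the quasi-trees of Hermon, Sly and Sousi \cite{HSS}, and in recent work on random walks on critical small worlds \cite{BHSSS}.

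Our tools are standard. Computing the probability of an ordered neighborhood directly is a familiar route to local limits \cite{BBCS,vdH}. That a one-sided bound suffices when the limit has total mass one is the idea behind Scheff\'e's lemma \cite{Sch}. Deducing concentration from two independent roots is the usual criterion for propagation of chaos \cite{Szn}. What we add is the description by displacements, and the use of these tools to obtain the three tree-like limits from one computation.

\section{Preliminaries}\label{sec:prelim}

Skorokhod's representation theorem says that random vectors converging in distribution can be defined on one probability space so that they converge almost surely. We therefore assume that $Z_n/n\to Z$ almost surely. By (A1), the expected number of shortcuts of $G_n$ with head $v$ is
\[
\Lambda_n(v):=\phi q\sum_{u\in V_n}p_n(u,v)=\phi q\,\E\,\frac{\one\{v+Z_n\in V_n\}}{a_n(v+Z_n)} .
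\]

\begin{lemma}[Normalizing constants]\label{lem:norm}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item There is $c>0$ such that $a\ge c$ on $Q$ and, for large $n$, $a_n\ge c$ on $V_n$. Hence $\Lambda,\Lambda_n\le q/c$, and $T$ is almost surely locally finite.
\item If $v_n\in V_n$ and $v_n/n$ tends to an interior point $x$ of $Q$, then $a_n(v_n)\to a(x)$ and $\Lambda_n(v_n)\to\Lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From any $u\in V_n$, one can move by $\lfloor n/2\rfloor$ in at least one direction along each axis without leaving $V_n$. By (A1),
\[
a_n(u)\ge2^{-d}\,\PP(\|Z_n\|_\infty<n/2).
\]
The lower limit of the right side is at least $2c:=2^{-d}\,\PP(\|Z\|_\infty<1/2)$, which is positive by (A3). The same symmetry argument gives $a\ge2c$.

For the second part, (A3) gives $x+Z\notin\partial Q$ almost surely. Hence $\one\{v_n+Z_n\in V_n\}\to\one\{x+Z\in Q\}$ almost surely, and so $a_n(v_n)\to a(x)$. Applying this conclusion to the sequence $v_n+Z_n$ shows that $a_n(v_n+Z_n)\to a(x+Z)$ almost surely on the event $\{x+Z\in Q\}$. Bounded convergence now gives $\Lambda_n(v_n)\to\Lambda(x)$.
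\end{proof}

\section{Local Limit of the Common Model: Proof of Theorem~\ref{thm:general}}

\subsection{Skeletons and Placements}
Fix $r$ and take two independent copies of $(T,o)$. Let $S$ and $W$ be the sets of nodes within distance $r$ and $r+1$, respectively, of one of the two roots. The \emph{skeleton} is the labeled graph on $W$ formed by the edges with an end in $S$. It retains the order of the list at each node of $S$, and it forgets the marks.

Name each node by its patch and its coordinates in that patch. Name the two initial patches $1$ and $2$. Name any other patch by the node that created it, together with the slot number in rule (1) or the rank in the list in rule (2). With these names, the skeleton is a finite object taking countably many values.

For a possible value $\sigma$, we keep the notation $S,W$ and let $\cE$ be its set of shortcuts. A shortcut $e$ has tail $e^-$ and head $e^+$. Every path from a root to a non-initial patch crosses the shortcut that created that patch. So $\cE$ consists exactly of the shortcuts created by nodes of $S$, and it joins the patches meeting $W$ into two trees.

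A \emph{placement} of $\sigma$ is an injective map $\xi:W\to V_n$ that is a translation on each patch. Choose independent uniform nodes $o_1,o_2$ of $G_n$, and let each node of $G_n$ put its incoming shortcuts in an independent uniformly random order. Let $A(\sigma,\xi)$ be the event that:
\begin{itemize}
\item[(a)] $\xi$ sends the two roots to $o_1$ and $o_2$, respectively;
\item[(b)] the shortcuts of $G_n$ with an end in $\xi(S)$ are exactly the images of those in $\cE$, with the same labels;
\item[(c)] for each $w\in S$, the shortcuts in the list of $w$ appear in the same relative order at $\xi(w)$.
\end{itemize}

\subsection{Main Lemmas}

\begin{lemma}[Placements are exclusive]\label{lem:disjoint}
On $A(\sigma,\xi)$, the map $\xi$ is a label-preserving isomorphism from the two $r$-balls of $\sigma$ onto $B_r(G_n,o_1)$ and $B_r(G_n,o_2)$. The events $A(\sigma,\xi)$, over all pairs $(\sigma,\xi)$, are disjoint.
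\end{lemma}

\begin{lemma}[Probability of a skeleton]\label{lem:prob}
Fix $\sigma$ and a null set $N\subset\R^d$. Let $\Phi:Q^W\to\R$ be bounded, measurable, and continuous at every point with no coordinate in $N$. Write $M$ for the vector of marks of the nodes within distance $r+1$ of the roots in the two copies of $T$. Then
\[
\sum_{\xi}\Phi(\xi/n)\,\PP(A(\sigma,\xi))\ \longrightarrow\ \E\big[\Phi(M);\ \textup{skeleton}=\sigma\big],
\]
where the sum is over all placements of $\sigma$.
\end{lemma}

The theorem follows at once from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\bar f_n$ be the average in the theorem and let $\theta=\E f(B_r(T,o))$. For two rooted graphs $B,B'$, set
\[
F(B,B')=1-(f(B)-\theta)(f(B')-\theta)\ \ge\ 0 .
\]
Let $\Phi_\sigma(x)$ be the value of $F$ on the two $r$-balls of $\sigma$ when they carry the marks $x\in Q^W$. Since $o_1,o_2$ are independent and uniform, and $F\ge0$, Lemma~\ref{lem:disjoint} gives
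\[
1-\E(\bar f_n-\theta)^2
=\E F\big(B_r(G_n,o_1),B_r(G_n,o_2)\big)
\ge\sum_\sigma\sum_\xi\Phi_\sigma(\xi/n)\,\PP(A(\sigma,\xi)).
\]
Apply Fatou's lemma to the sum over $\sigma$, and Lemma~\ref{lem:prob} to each term. The lower limit of the right side is at least
\[
\sum_\sigma\E\big[\Phi_\sigma(M);\ \text{skeleton}=\sigma\big].
\]
This is the expectation of $F$ on two independent copies of $B_r(T,o)$, which equals $1$. Hence $\E(\bar f_n-\theta)^2\to0$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:disjoint}}
Let $w\in S$. All lattice neighbors of $w$ lie in $W$, so $\xi$ maps the lattice edges at $w$ bijectively onto those at $\xi(w)$. By (b), the same holds for shortcuts. Since $\xi$ is injective, induction on the distance from the roots proves the first claim. It also shows that $\xi(\sigma)$ is the graph formed by the edges of $G_n$ with an end within distance $r$ of $\{o_1,o_2\}$.

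If $A(\sigma,\xi)$ and $A(\sigma',\xi')$ both occur, then $\psi=(\xi')^{-1}\circ\xi$ is therefore an isomorphism from $\sigma$ to $\sigma'$ preserving roots and labels. The list of a node consists of its incoming shortcuts whose tails are farther from the root. So $\psi$ maps lists to lists, and by (c) it preserves their order. The name of a node at distance $t+1$ from a root is determined by the name of a neighbor at distance $t$ and by the label or rank of the edge between them. By induction $\psi$ preserves names, so $\sigma=\sigma'$ and $\xi=\xi'$. \qed

\subsection*{Proof of Lemma~\ref{lem:prob}}
Let $j_w$ be the length of the list of $w\in S$, and let $m$ be the number of idle slots at nodes of $S$. Define
\[
b=\frac{\phi^{|\cE|}(1-\phi)^m}{\prod_{w\in S}j_w!},\qquad
g(x)=\prod_{e\in\cE}\frac1{a(x_{e^-})}\prod_{w\in S}e^{-\Lambda(x_w)},\qquad
g_n(\xi)=\prod_{e\in\cE}\frac1{a_n(\xi(e^-))}\prod_{w\in S}e^{-\Lambda_n(\xi(w))}
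\]
for $x\in Q^W$ and $\xi\in V_n^W$. Extend $g$, $g_n$ and $\Phi$ by zero outside their domains. By Lemma~\ref{lem:norm}, $g$ and $g_n$ are at most $c^{-|\cE|}$ for large $n$.

Take independent uniform points $U_1,U_2$ of $Q$. Independently of these, take an independent copy $((Z_{n,e})_n,Z_e)$ of $((Z_n)_n,Z)$ for each $e\in\cE$. Working outward from the roots, define $X:W\to\R^d$, constant on each patch, and $\xi_n:W\to\Z^d$, a translation on each patch, as follows.
\begin{itemize}
\item At the $i$-th root, $X=U_i$ and $\xi_n=\lfloor nU_i\rfloor$, rounded coordinatewise.
\item At the origin of the patch that $w$ created through $e$, $X=X_w+Z_e$ and $\xi_n=\xi_n(w)+Z_{n,e}$.
\end{itemize}

\medskip\noindent\textbf{Step 1: The limit graph.}
The skeleton equals $\sigma$ exactly when each node of $S$ makes the choices that $\sigma$ records. Suppose the node has mark $x$. Under rule (1), an idle slot has probability $1-\phi$, and a shortcut to a patch with mark in $dy$ has probability $\phi\,\PP(x+Z\in dy)/a(x)$. Under rule (2), a list of length $j$ with given slot numbers and with marks in $dy_1,\dots,dy_j$ has probability
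\[
\frac{e^{-\Lambda(x)}}{j!}\prod_{i=1}^j\frac{\phi\,\PP(x+Z\in dy_i)}{a(y_i)} .
\]
In both rules, a shortcut contributes $\phi\,\PP(x+Z\in dy)$ divided by the value of $a$ at the mark of its tail. Multiplying over $S$ gives
\begin{equation}\label{eq:limit}
\E\big[\Phi(M);\ \text{skeleton}=\sigma\big]=b\,\E\big[\Phi(X)g(X)\big].
\end{equation}

\medskip\noindent\textbf{Step 2: The finite graph.}
Fix a placement $\xi$. Condition (a) has probability $n^{-2d}$ and is independent of the rest. Given (b), condition (c) has probability $\prod_{w\in S}1/j_w!$.

Condition (b) is an intersection of independent events, one for each slot. It prescribes the outcome of every slot at a node of $\xi(S)$ and of every slot used by $\xi(\cE)$. There are at most $q|W|$ of these slots, and they contribute
\[
(1-\phi)^m\prod_{e\in\cE}\phi\,\frac{\nu_n(\xi(e^+)-\xi(e^-))}{a_n(\xi(e^-))}.
\]
Every other slot must avoid $\xi(S)$. Let $t_s$ be the probability that slot $s$ holds a shortcut with head in $\xi(S)$. By Lemma~\ref{lem:norm} and (A2),
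\[
\max_s t_s\le\frac{|S|}{c}\max_z\nu_n(z)\to0,
\qquad
\sum_{\text{all }s}t_s=\sum_{w\in S}\Lambda_n(\xi(w))\le\frac{q|S|}{c}.
\]
Omitting the prescribed slots changes this sum by $o(1)$. Also $|\prod_s(1-t_s)-e^{-\sum_st_s}|\le\sum_st_s^2$, by telescoping and the bound $|1-t-e^{-t}|\le t^2$. So the other slots contribute $\prod_{w\in S}e^{-\Lambda_n(\xi(w))}+o(1)$, uniformly in $\xi$.

Finally, the patches form two trees and $\nu_n$ is symmetric, so
\[
n^{-2d}\prod_{e\in\cE}\nu_n(\xi(e^+)-\xi(e^-))=\PP(\xi_n=\xi).
\]
Altogether $\PP(A(\sigma,\xi))=b\,\PP(\xi_n=\xi)\,(g_n(\xi)+o(1))$, uniformly in $\xi$. Summing over placements gives
\begin{equation}\label{eq:finite}
\sum_\xi\Phi(\xi/n)\,\PP(A(\sigma,\xi))
=b\,\E\big[\Phi(\xi_n/n)\,g_n(\xi_n);\ \xi_n\text{ is injective}\big]+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: Passing to the limit.}
Take $w,w'\in W$ in different patches, ordered so that the patch of $w'$ does not descend from that of $w$. Condition on all the variables defining $\xi_n$ except the one that places the origin of the patch of $w$. This fixes $\xi_n(w')$, and at most one value of the remaining variable gives $\xi_n(w)=\xi_n(w')$. That value has probability at most $\max\{n^{-d},\max_z\nu_n(z)\}\to0$. Hence $\xi_n$ is injective with probability tending to one.

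By construction, $\xi_n/n\to X$ almost surely. Each $X_w$ is a uniform point plus an independent vector, so almost surely no $X_w$ lies in $N\cup\partial Q$. If some $X_w$ lies outside $Q$, then $g_n(\xi_n)=0=g(X)$ for large $n$. Otherwise Lemma~\ref{lem:norm} gives $g_n(\xi_n)\to g(X)$, and continuity gives $\Phi(\xi_n/n)\to\Phi(X)$. By bounded convergence, \eqref{eq:finite} tends to \eqref{eq:limit}. \qed

\section{The Tree-Like Cases: Proofs of Theorems~\ref{thm:ws}, \ref{thm:sub} and~\ref{thm:crit}}\label{sec:cases}

It remains to choose $Z_n$ for each model and to recognize $T$.

\subsection*{Proof of Theorem~\ref{thm:ws}}
Take $d=1$ and $q=k$, and wrap the lattice into a ring. Let $Z_n$ be uniform on $\{-(n-1),\dots,n-1\}$, so that $p_n(u,v)=1/n$. Conditions (A1)--(A3) hold with $Z$ uniform on $[-1,1]$. Thus $a\equiv1/2$ and $\Lambda\equiv\phi k$.

Now forget the marks, and delete the lattice edge $\{u,u+i\}$ whenever slot $i$ of $u$ holds a shortcut. This operation turns $G_n$ into $WS(n,\phi,k)$. It turns $T$ into the Full $k$-Fuzz, and the patches created by rule (2) become the Reduced $k$-Fuzzes. The labeled $r$-ball after the deletion is a function of the labeled $(r+1)$-ball before it. So Theorem~\ref{thm:general}, with radius $r+1$, gives \eqref{eq:lc}. \qed

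\medskip
For the Kleinberg model, take $d=2$ and $\phi=1$, and let
\[
\nu_n(z)=\frac{|z|^{-\ell}}{C_n}\qquad\text{for }z\in\Z^2\text{ with }0<\|z\|_\infty<n,
\]
where $C_n$ is the normalizing constant. Then $G_n=K(n,q,k,\ell)$ and (A1) holds. We use that $\Z^2$ has $4j$ points with $|z|=j$ for each $j\ge1$.

\subsection*{Proof of Theorem~\ref{thm:sub}}
Let $\ell<2$. For every continuous function $h$ on $[-1,1]^2$,
\[
n^{\ell-2}\sum_{0<\|z\|_\infty<n}h(z/n)\,|z|^{-\ell}\ \longrightarrow\ \int_{[-1,1]^2}h(y)\,|y|^{-\ell}\,dy .
\]
Indeed, the terms with $|z|>\delta n$ form a Riemann sum. The others contribute $O\big(n^{\ell-2}\sum_{j\le\delta n}j^{1-\ell}\big)=O(\delta^{2-\ell})$, uniformly in $n$. This proves (A3), with $Z$ having density proportional to $|y|^{-\ell}$ on $[-1,1]^2$. Taking $h=1$ shows that $C_n$ has order $n^{2-\ell}$. Hence $\max_z\nu_n(z)=O(n^{\ell-2}+n^{-2})$, which proves (A2).

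For $x,y\in Q$ we now have
\[
\frac{\PP(x+Z\in dy)}{a(x)}=p_{\mathrm{out},x}(y)\,dy,
\qquad
\frac{\PP(x+Z\in dy)}{a(y)}=p_{\mathrm{out},y}(x)\,dy .
\]
Thus $\Lambda(x)=\Lambda_x$ and $T=K_<(q,k,\ell)$, and Theorem~\ref{thm:general} applies. \qed

\subsection*{Proof of Theorem~\ref{thm:crit}}
For $\ell=2$ we have $C_n\ge\sum_{j<n}4/j\ge4\log n$, which proves (A2). For every $\delta>0$,
\[
\PP(|Z_n|>\delta n)\le\frac{(2n)^2(\delta n)^{-2}}{C_n}\le\frac1{\delta^2\log n}\to0,
\]
so (A3) holds with $Z=0$. Then $a\equiv1$ and $\Lambda\equiv q$, and every patch inherits the mark of its parent. Thus $T$ is $K_=(q,k)$ with a single uniform mark, and Theorem~\ref{thm:general} applies. \qed

\section{The Supercritical Regime: Proof of Theorem~\ref{thm:super}}\label{sec:super}

Let $\ell>2$ and $K=K_>(q,k,\ell)$. Each node is the head of $q$ shortcuts in expectation, so $K$ is almost surely locally finite. Fix $r$ and a function $f$ of unmarked rooted graphs with values in $[0,1]$.

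\medskip\noindent\textbf{Averaging in the limit graph.}
The variables $f(B_r(K,v))$, $v\in\Z^2$, are the translates of one bounded function of an i.i.d.\ field, namely the displacements of the shortcuts. Therefore
\begin{equation}\label{eq:lln}
\frac1{n^2}\sum_{v\in V_n}f(B_r(K,v))\ \longrightarrow\ \E f(B_r(K,0))\qquad\text{in }L^1 .
\end{equation}
This is the mean ergodic theorem. To see it directly, approximate the function in $L^1$ by a bounded function of finitely many coordinates. The average of the translates of the latter has variance $O(n^{-2})$.

\medskip\noindent\textbf{Cutting out the finite graph.}
Restrict $K$ to $V_n$. For each shortcut with tail $u\in V_n$ and head outside $V_n$, choose a new head independently from $\kappa(u,\cdot)$ conditioned on $V_n$. Every shortcut from $u$ now has this conditional law, and the shortcuts are still independent. So the resulting graph $G_n$ has the law of $K(n,q,k,\ell)$.

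Let $D_n$ be the set of nodes of $V_n$ whose incident edges differ in $K$ and $G_n$. At most $4kn$ nodes lose a lattice edge. Any other node of $D_n$ is an end of a shortcut of $K$ between $V_n$ and its complement, or the new head of such a shortcut. At most $n^2\min\{1,|z|/n\}$ nodes $u\in V_n$ satisfy $u+z\notin V_n$. Counting crossing shortcuts in both directions, and at most two nodes for each, we get
\[
\frac{\E|D_n|}{n^2}\le\frac{4k}{n}+4q\sum_{z\in\Z^2}\kappa(0,z)\min\Big\{1,\frac{|z|}n\Big\}\ \longrightarrow\ 0
\]
by dominated convergence.

If $v\in V_n$ and $B_r(K,v)$ contains no node of $D_n$, then $B_r(G_n,v)=B_r(K,v)$, by induction on the distance from $v$. So if the two balls differ, then for any integer $R$, either $B_r(K,v)$ leaves the square $v+[-R,R]^2$ or this square meets $D_n$. Hence
\[
\frac1{n^2}\,\E\,\#\{v\in V_n:B_r(G_n,v)\ne B_r(K,v)\}
\le\PP\big(B_r(K,0)\not\subset[-R,R]^2\big)+(2R+1)^2\,\frac{\E|D_n|}{n^2}.
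\]
Let $n\to\infty$ and then $R\to\infty$. Since $B_r(K,0)$ is almost surely finite, the left side tends to $0$. We may therefore replace $K$ by $G_n$ on the left of \eqref{eq:lln}, which gives \eqref{eq:lc}. \qed

\section{Concluding Remarks}

The three regimes of the Kleinberg model correspond to three behaviors of one displacement. For $\ell>2$ it is tight, and the limit stays in one lattice. For $\ell=2$ it escapes every bounded set but is $o(n)$ in probability, so each shortcut opens a new lattice with the same mark. For $\ell<2$ it has order $n$, and the mark changes as well. Power laws enter the tree-like cases only through (A1)--(A3), so Theorem~\ref{thm:general} also covers other dimensions and other displacement laws satisfying those conditions.

\end{document}
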